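\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Extinction profile of logarithmic diffusion]{An elementary proof of
convergence to the extinction profile of the logarithmic diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $u_t=\Delta\log u$ in $\R^N\times(0,T)$, $N=3$ or $N\ge5$, and
lie between two Barenblatt solutions that vanish at time $T$. For $N\ge5$
suppose also that its initial value is an integrable perturbation of that of a
Barenblatt solution. We give a short proof of the theorem of Hui and Kim that
the rescaled solution converges to a Barenblatt profile, uniformly and in $L^1$
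(weighted when $N\ge5$). The proof uses one explicit barrier for $N=3$ and one
explicit test function for $N\ge5$. It needs neither parabolic regularity
estimates nor a compactness argument. For $N\ge5$ we also remove the lower
bound on the initial value, without assuming a radial majorant for the
perturbation.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic diffusion equation
\begin{equation}\label{cauchy}
\begin{cases}
u_t=\Delta\log u&\mbox{in }\R^N\times(0,T),\\
u(\cdot,0)=u_0&\mbox{in }\R^N
\end{cases}
\end{equation}
is the case $m=0$ of $u_t=\operatorname{div}(u^{m-1}\nabla u)$. It is a
diffusive limit of kinetic models when $N=1$ \cite{LT}, and it describes the
Ricci flow of a conformal metric when $N=2$ \cite{W}. The books \cite{DK},
\cite{V} give general accounts. For $N\ge3$, solutions whose initial values are
$O(|x|^{-2})$ at infinity die out in finite time \cite{Hu}. The model examples
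are the Barenblatt solutions
\begin{equation}\label{barenblatt}
B_k(x,t)=\frac{2(N-2)(T-t)^{\frac{N}{N-2}}}{k+(T-t)^{\frac{2}{N-2}}|x|^2},
\qquad k>0,\quad 0\le t<T.
\end{equation}

For $0<m<(N-2)/N$, P.~Daskalopoulos and N.~Sesum \cite{DS} showed that
Barenblatt solutions describe the extinction of nearby solutions. K.M.~Hui and
Sunghoon Kim \cite{HK} proved the corresponding theorems for \eqref{cauchy}.
Both papers first establish an $L^1$-contraction principle and then strict
versions of it. They then extract limit orbits by parabolic estimates and
identify them by the method of S.J.~Osher and J.V.~Ralston \cite{OR}.

A second approach is the entropy method of A.~Blanchet, M.~Bonforte,
J.~Dolbeault, G.~Grillo and J.L.~V\'azquez \cite{BBDGV}, \cite{BDGV}. Its
extension to $m\le0$ is outlined in Appendix B of \cite{BBDGV}. It combines
$L^1$-contraction, conservation of relative mass, parabolic regularity and
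compactness with the dissipation of a relative entropy. With Hardy--Poincar\'e
inequalities it also gives rates. In this paper we prove the theorems of
\cite{HK} by estimating the distance to the limit directly.

We consider solutions of \eqref{cauchy} such that
\begin{equation}\label{trap}
B_{k_1}\le u\le B_{k_2}\quad\mbox{in }\R^N\times(0,T)
\end{equation}
for some $k_1>k_2>0$. The same bounds then hold at $t=0$. Throughout the paper
we write
\begin{equation}\label{rescale}
\tau=T-t,\qquad y=\tau^{\frac1{N-2}}x,\qquad s=-\log\tau,\qquad
\wt u(y,s)=\tau^{-\frac N{N-2}}u(x,t).
\end{equation}
In these variables $B_k$ becomes $\wt B_k(y)=2(N-2)/(k+|y|^2)$. The following
are Theorems 1.1 and 1.2 of \cite{HK}, with a rate added to the second.

\begin{thm}\label{thm3}
Let $N=3$ and let $u$ be a solution of \eqref{cauchy} satisfying \eqref{trap}.
There is exactly one $k_0>0$ with
\begin{equation}\label{mass}
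\int_{\R^3}\big(u_0(x)-B_{k_0}(x,0)\big)\,dx=0,
\end{equation}
and $\wt u(\cdot,s)\to\wt B_{k_0}$ uniformly on $\R^3$ and in $L^1(\R^3)$ as
$s\to\infty$.
\end{thm}

\begin{thm}\label{thm5}
Let $N\ge5$ and let $u$ be a solution of \eqref{cauchy} satisfying
\eqref{trap}. Suppose $u_0-B_{k_0}(\cdot,0)\in L^1(\R^N)$ for some $k_0>0$.
Then $\wt u(\cdot,s)\to\wt B_{k_0}$ uniformly on $\R^N$ as $s\to\infty$, and
\begin{equation}\label{rate}
\int_{\R^N}\big|\wt u(y,s)-\wt B_{k_0}(y)\big|\,
\wt B_{k_2}(y)^{\frac{N-4}2}\,dy\le Ce^{-\nu s},\qquad
\nu=\frac{(N-4)^2}{8(N-2)}.
\end{equation}
\end{thm}

Both proofs use the function $W=\int_t^T\log(u/B_{k_0})\,dt'$, which satisfies
$-\Delta W=u-B_{k_0}$. Since $u/t$ decreases in time, uniform convergence of
$\wt u$ follows once $W/\tau$ tends to zero locally in the rescaled variables.
For $N=3$ this decay comes from comparing $W$ with an explicit supersolution of
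a linear equation. For $N\ge5$ it comes from testing Kato's inequality with
$|x|^{-(N-4)/2}$. This exponent is half the decay exponent of the weight in
\cite{HK}, and it yields exponential decay where that weight yields only
contraction. Besides Kato's inequality, we use the weak maximum principle and
basic facts about the Laplacian.

The ingredients have precedents. Potentials of solutions were used for
uniqueness by M.~Pierre \cite{P}. Comparison of potentials was used for
convergence in relative error, in the mass-preserving range, by Y.J.~Kim and
R.J.~McCann \cite{KM}. Time integrals like $W$ appear in \cite{HP}, and in
\cite{DS}, \cite{HK} they are combined with the Aronson--B\'enilan inequality
to obtain pointwise bounds. We prove that inequality by the scaling argument of
Ph.~B\'enilan and M.G.~Crandall \cite{BC}, and then apply it in a classical
Tauberian argument.

Barriers built from powers of $k+|y|^2$ were applied to the solution itself by
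M.~Fila, J.L.~V\'azquez, M.~Winkler and E.~Yanagida \cite{FVWY}. After a change
of time scale, $\nu$ is the exponent found in \cite{BDGV}, \cite{FVWY}. Power
weights were used for singular solutions of the fast diffusion equation by Hui
and Soojung Kim \cite{HSK}. Closest to our treatment of $N\ge5$ is the recent
work of S.Y.~Hsu \cite{Hs} on singular eternal profiles for $m>0$. There
weighted convergence is read off from contraction with superharmonic weights,
and the lower barrier is also removed.

Section 2 reduces uniform convergence to the decay of $W$. Sections 3 and 4
prove Theorems \ref{thm3} and \ref{thm5}. Section 5, which is not needed for
these theorems, treats initial values with no lower bound.

We close with some conventions. As in \cite{HK}, a \emph{solution} of
\eqref{cauchy} is a positive classical solution in $\R^N\times(0,T)$ with
$u(\cdot,t)\to u_0$ in $L^1_{loc}(\R^N)$ as $t\to0$. It is \emph{maximal} if it
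lies above every solution with the same initial value. Enlarging $[k_2,k_1]$
preserves \eqref{trap} and replaces the weight in \eqref{rate} by a comparable
one, so we always assume $k_2\le k_0\le k_1$. We write
\[
B=B_{k_0},\qquad \wt B=\wt B_{k_0},\qquad f=u_0-B(\cdot,0).
\]
We denote by $\Gamma$ the positive fundamental solution of $-\Delta$. We fix
$\eta\in C_0^\infty(\R^N)$ with $0\le\eta\le1$, $\eta=1$ for $|x|\le1$ and
$\eta=0$ for $|x|\ge2$, and put $\eta_R(x)=\eta(x/R)$. Space integrals with no
stated domain are over $\R^N$.

\section{Preliminary estimates}

In this section we show that it suffices to prove the decay of a time integral
of $\log(u/B)$. Kato's inequality \cite{K} states that
$\Delta w_+\ge\chi_{\{w>0\}}\Delta w$ in distributions for $w\in C^2$. Let $u$,
$v$ be solutions, with $v\ge B_k$ for some $k>0$. Taking $w=\log u-\log v$ gives
\begin{equation}\label{kato}
\int(u-v)_+\vp\,dx\,\Big|_{t=t_1}^{t=t_2}
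\le\int_{t_1}^{t_2}\!\!\int(\log u-\log v)_+\,\Delta\vp\,dx\,dt
\end{equation}
for $0\le\vp\in C_0^\infty(\R^N)$ and $0\le t_1<t_2<T$. The value $t_1=0$ is
allowed because $(\log u-\log v)_+\le u/B_k$.

\begin{lem}\label{lemAB}
If a solution $u$ satisfies \eqref{trap}, then $u_t\le u/t$.
\end{lem}

\begin{proof}
For $\sigma>1$ the function $v(x,t)=\sigma u(x,t/\sigma)$ is a solution with
initial value $\sigma u_0\ge u_0$, and $v\ge B_{k_1}$. Fix $t_2<T$. By
\eqref{trap}, $u/v\to(T-t)/(\sigma T-t)\le1/\sigma$ as $|x|\to\infty$,
uniformly for $0<t\le t_2$. So for large $R$ we have $u<v$ on
$\{|x|\ge R\}\times(0,t_2]$, and the right side of \eqref{kato} vanishes for
$\vp=\eta_R$, $t_1=0$. Hence $u(x,t)\le\sigma u(x,t/\sigma)$ everywhere.
Differentiating at $\sigma=1$ proves the lemma.
\end{proof}

Define
\[
g=\log\frac uB,\qquad W(x,t)=\int_t^Tg(x,t')\,dt',\qquad
V(y,s)=\frac{W(x,t)}{\tau}.
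\]
Under \eqref{trap},
\begin{equation}\label{gbound}
|g|\le\log\frac{k_1+|y|^2}{k_2+|y|^2}\le\frac{k_1-k_2}{k_2+|y|^2}.
\end{equation}
By dominated convergence $W$ is then bounded and continuous on
$\R^N\times[0,T)$, and it tends to $0$ as $|x|\to\infty$ uniformly in $t$.
Since $u$ and $B$ vanish at time $T$, integrating $(u-B)_t=\Delta g$ over
$(t,T)$ gives, in distributions,
\begin{equation}\label{poisson}
-\Delta_xW=u-B,\qquad -\Delta_yV=\wt u-\wt B\qquad(0\le t<T).
\end{equation}
For \eqref{poisson} it is enough to know that
\begin{equation}\label{weak}
u\le B_{k_2}\quad\mbox{and}\quad g\in L^1(K\times(0,T))
\mbox{ for every compact }K\subset\R^N.
\end{equation}

We also recall that if $|\Delta h|\le M$ in $\R^N$, then
\begin{equation}\label{mean}
\|h\|_{L^\infty(\{|y|<R\})}\le C_Nr^{-N}\|h\|_{L^1(\{|y|<R+1\})}+Mr^2
\qquad\forall R>0,\ 0<r\le1.
\end{equation}
This is the mean value inequality on the ball of radius $r$ about $y$ for the
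subharmonic functions $z\mapsto\pm h(z)+M|z-y|^2/(2N)$.

\begin{lem}\label{lemT}
Let $u$ be a solution satisfying \eqref{weak} and $u_t\le u/t$. If
$V(\cdot,s)\to0$ in $L^1_{loc}(\R^N)$ as $s\to\infty$, then
$\wt u(\cdot,s)\to\wt B$ uniformly on $\R^N$.
\end{lem}

\begin{proof}
By \eqref{poisson}, $|\Delta V|\le2(N-2)/k_2$. Letting $s\to\infty$ and then
$r\to0$ in \eqref{mean}, we get $V(\cdot,s)\to0$ in $L^\infty_{loc}(\R^N)$.

Since $\tau^{-N/(N-2)}B$ is nondecreasing in $t$,
\[
g_t\le\frac1t+\frac N{(N-2)\tau}\le\frac4\tau\qquad\mbox{for }t\ge T/2.
\]
Let $0<\eps<1/2$, $t>2T/3$ and $t_\pm=t\pm\eps\tau$. Then $g_t\le8/\tau$ on
$[t_-,t_+]$. Averaging $g(x,\cdot)$ over $[t,t_+]$ and over $[t_-,t]$ gives
\[
\frac{W(x,t)-W(x,t_+)}{\eps\tau}-8\eps\le g(x,t)\le
\frac{W(x,t_-)-W(x,t)}{\eps\tau}+8\eps.
\]
Fix $R>0$ and let $|y|<R$. Then $T-t_\pm\le2\tau$ and
$(T-t_\pm)^{1/(N-2)}|x|<2R$. So the three values of $W$ above are $o(\tau)$ as
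$t\to T$, uniformly for almost every such $y$. As $g$ is continuous and $\eps$
is arbitrary, $\wt u/\wt B=e^g\to1$ uniformly on $\{|y|<R\}$. On
$\{|y|\ge R\}$ we have $|\wt u-\wt B|\le2(N-2)/R^2$, and the lemma follows.
\end{proof}

\section{The integrable case $(N=3)$}

In this section we prove Theorem \ref{thm3}. Here $y=\tau x$, and the
difference of two Barenblatt profiles is $O(|y|^{-4})$ at infinity. Thus
$\int(u_0-B_k(\cdot,0))\,dx$ is finite, continuous and strictly increasing in
$k>0$. It is nonpositive at $k_2$ and nonnegative at $k_1$. So \eqref{mass}
determines a unique $k_0\in[k_2,k_1]$, and
\[
\int f\,dx=0,\qquad |f(x)|\le C(1+|x|)^{-4}.
\]

\begin{lem}\label{lem3}
Under the hypotheses of Theorem \ref{thm3},
$|V(y,s)|\le Ce^{-\lambda s}|y|^{-1}$ with $\lambda=k_2/(8k_1)$.
\end{lem}

\begin{proof}
The functions $W(\cdot,0)$ and $\Gamma*f$ have the same Laplacian and tend to
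$0$ at infinity, so they are equal. Since $\int f\,dx=0$ and
$|z||f(z)|\le C|z|^{-5/2}$,
\begin{equation}\label{initial}
|W(x,0)|=\frac1{4\pi}\left|\int\Big(\frac1{|x-z|}-\frac1{|x|}\Big)f(z)\,dz\right|
\le\frac C{|x|}\int\frac{dz}{|x-z|\,|z|^{5/2}}=\frac{C'}{|x|^{3/2}},
\end{equation}
where the last equality follows by scaling.

For $t>0$ the right side of \eqref{poisson} is $C^2$ in $x$, so
$W(\cdot,t)\in C^2$. By the mean value theorem $g=a(u-B)$ with
$1/B_{k_2}\le a\le1/B_{k_1}$. Put $r=|y|$ and $D=k_1+r^2$. Since $W_t=-g$, we
obtain
\[
W_t=a\Delta W,\qquad a=\frac{\theta D}{2\tau^3},\qquad
\frac{k_2}{k_1}\le\theta(x,t)\le1.
\]
Consider the barrier
\[
\Psi(x,t)=\frac{\tau^\lambda\phi(r)}{|x|},\qquad\phi(r)=(k_1+r^2)^{-1/4},
\qquad x\ne0.
\]
In three dimensions $\Delta\Psi=\tau^{\lambda+2}\phi''/|x|$. Moreover
\[
\Psi_t=-\frac{\tau^{\lambda-1}(\lambda\phi+r\phi')}{|x|},\qquad
\frac{\phi'}\phi=-\frac r{2D},\qquad
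\frac{\phi''}\phi=\frac{3r^2-2k_1}{4D^2}.
\]
Hence
\begin{equation}\label{super}
\frac\tau\Psi\,(\Psi_t-a\Delta\Psi)
=\frac{(4-3\theta)r^2+2\theta k_1}{8D}-\lambda
\ge\frac{r^2+2k_2}{8(r^2+k_1)}-\frac{k_2}{8k_1}>0.
\end{equation}

By \eqref{initial} and the boundedness of $W$, there is $M>0$ with
$|W|\le M\Psi$ at $t=0$. Fix $t_1<T$ and let $Z=\pm W-M\Psi$. Uniformly for
$0\le t\le t_1$, we have $Z\to-\infty$ as $x\to0$ and $Z\to0$ as
$|x|\to\infty$. If $Z$ were positive somewhere in
$(\R^3\setminus\{0\})\times[0,t_1]$, it would therefore attain its maximum over
this set at a point with $t>0$. At that point $Z_t-a\Delta Z\ge0$, contrary to
\eqref{super}. Thus $|W|\le M\Psi$ for all $t<T$, and dividing by $\tau$ gives
the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
By Lemma \ref{lem3}, $V(\cdot,s)\to0$ in $L^1_{loc}(\R^3)$. Lemmas \ref{lemAB}
and \ref{lemT} give uniform convergence. Since
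$|\wt u-\wt B|\le\wt B_{k_2}-\wt B_{k_1}\in L^1(\R^3)$, convergence in $L^1$
follows by dominated convergence.
\end{proof}

\section{The non-integrable case $(N\ge5)$}

In this section we prove Theorem \ref{thm5}. Let
\[
\gamma=\frac{N-4}2,\qquad b=\frac{N(N-4)}4,\qquad\mu=\frac b{2(N-2)}.
\]
Since $2<N/2<N$, the potential of $|x|^{-N/2}$ is finite for $x\ne0$. It is
radial and homogeneous of degree $-\gamma$. Comparing Laplacians gives
\begin{equation}\label{riesz}
|x|^{-\gamma}=\Gamma*\big(b|x|^{-N/2}\big).
\end{equation}

\begin{lem}\label{lem5}
Under the hypotheses of Theorem \ref{thm5}, for $0\le t<T$,
\begin{equation}\label{decay}
\int\frac{|u-B|(x,t)}{|x|^\gamma}\,dx
+b\int_t^T\!\!\int\frac{|g|}{|x|^{N/2}}\,dx\,dt'
\le2\Big(\frac\tau T\Big)^{\mu}\int\frac{|f|}{|x|^\gamma}\,dx<\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $J(t)$ be the first integral in \eqref{decay}. Then $J(0)<\infty$ because
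$f\in L^1\cap L^\infty$. Take $0\le\rho\in C_0^\infty(\R^N)$ and
$\psi=\Gamma*\rho$. At infinity $\psi=O(|x|^{2-N})$ and
$\nabla\psi=O(|x|^{1-N})$. So for large $R$,
\[
\Delta(\psi\eta_R)=-\rho+O(R^{-N})\chi_{\{R\le|x|\le2R\}}.
\]
Apply \eqref{kato} with $\vp=\psi\eta_R$ to the pairs $(u,B)$ and $(B,u)$, and
add. By \eqref{gbound} the annulus contributes $O(R^{-2})$ for fixed $t_2<T$.
Let $R\to\infty$, and then let $\rho$ increase to $b|x|^{-N/2}$. By
\eqref{riesz} and monotone convergence,
\begin{equation}\label{dissip}
J(t_2)+b\int_{t_1}^{t_2}\!\!\int\frac{|g|}{|x|^{N/2}}\,dx\,dt\le J(t_1)
\qquad\forall\,0\le t_1<t_2<T.
\end{equation}
In particular $J$ is finite and nonincreasing.

Both $u$ and $B$ are at most $2(N-2)\tau/|x|^2$. Hence
\[
|g|\ge\frac{|u-B|}{\max(u,B)}\ge\frac{|x|^2|u-B|}{2(N-2)\tau},
\qquad\mbox{so that}\qquad
b\int\frac{|g|}{|x|^{N/2}}\,dx\ge\frac{\mu J(t)}{\tau}.
\]
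By \eqref{dissip} and the monotonicity of $J$,
\[
\Big(1+\mu\log\frac{T-t_1}{T-t_2}\Big)J(t_2)\le J(t_1).
\]
Divide $[0,t]$ into $n$ intervals on which this logarithm has the same value.
Then $(1+\frac\mu n\log\frac T\tau)^nJ(t)\le J(0)$, and letting $n\to\infty$
gives $J(t)\le(\tau/T)^\mu J(0)$. By \eqref{dissip} the second term in
\eqref{decay} is at most $J(t)$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm5}}]
Multiply \eqref{decay} by $\tau^{-\gamma/(N-2)}$ and change variables by
\eqref{rescale}. Since $\mu-\gamma/(N-2)=\nu$, we get
\[
\int\frac{|\wt u-\wt B|}{|y|^\gamma}\,dy+b\int\frac{|V|}{|y|^{N/2}}\,dy
\le Ce^{-\nu s}.
\]
The bound on the first term implies \eqref{rate}, because
$\wt B_{k_2}^{(N-4)/2}\le C(1+|y|)^{-2\gamma}\le C|y|^{-\gamma}$. The bound on
the second shows that $V(\cdot,s)\to0$ in $L^1_{loc}(\R^N)$. Lemmas \ref{lemAB}
and \ref{lemT} then give uniform convergence.
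\end{proof}

\section{Improvement}

The right side of \eqref{decay} does not involve $k_1$, so we can dispense with
the lower barrier. Theorem 5.1 of \cite{HK} is the case of the following result
in which $k_2=k_0$ and $|f|$ has an integrable radial majorant.

\begin{thm}\label{thmI}
Let $N\ge5$ and $k_0\ge k_2>0$. Suppose $0\le u_0\le B_{k_2}(\cdot,0)$ and
$u_0-B_{k_0}(\cdot,0)\in L^1(\R^N)$. Then \eqref{cauchy} has a maximal solution
$u$ in $\R^N\times(0,T)$. It satisfies $0<u\le B_{k_2}$, so it vanishes exactly
at time $T$, and the conclusions of Theorem \ref{thm5} hold for it.
\end{thm}

To construct $u$ we use two standard facts.
\begin{itemize}
\item[(a)] An initial value between $B_{k_1}(\cdot,0)$ and $B_{k_2}(\cdot,0)$
gives rise to a solution satisfying \eqref{trap} \cite{Hu}.
\item[(b)] If a monotone sequence of classical solutions is locally uniformly
bounded above and away from zero in $\R^N\times(0,T)$, then its limit is a
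classical solution. This follows from the interior estimates of \cite{LSU}.
\end{itemize}
Maximality will follow from the next lemma, whose cutoff argument is in the
spirit of \cite{HP}, \cite{Hu}.

\begin{lem}\label{lemC}
Let $u$, $v$ be solutions with initial values $u_0\le v_0$. If $v\ge B_k$ for
some $k>0$, then $u\le v$.
\end{lem}

\begin{proof}
Fix $t_2<T$, so that $1/v\le C(1+|x|^2)$ for $t\le t_2$. Let
$\zeta=(1+|x|^2)^{-N}$ and $\vp=\zeta\eta_R^4$ with $R\ge1$. Then
\[
|\Delta\vp|\le\frac{C\zeta}{1+|x|^2}
\big(\eta_R^4+\eta_R^2\chi_{\{|x|\ge R\}}\big).
\]
With $z=(u-v)_+/v$ we have $(\log u-\log v)_+=\log(1+z)\le\min(z,\sqrt z)$ and
$\sqrt z\,\eta_R^2\le z\eta_R^4+1$. Therefore
\[
(\log u-\log v)_+|\Delta\vp|\le C(u-v)_+\vp+C\zeta\chi_{\{|x|\ge R\}},
\]
with $C$ independent of $R$. By \eqref{kato} and Gronwall's inequality,
$\int(u-v)_+\vp\,dx\le CR^{-N}$ for $t\le t_2$. Letting $R\to\infty$ proves the
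lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmI}}]
For $k>k_0$ let $u_{0,k}=\max(u_0,B_k(\cdot,0))$. By (a) there is a solution
$u_k$ with this initial value and $B_k\le u_k\le B_{k_2}$. By Lemma \ref{lemC},
$u_k$ decreases to a limit $u$ as $k\to\infty$, and every solution with initial
value $u_0$ lies below $u$. Since $|u_{0,k}-B(\cdot,0)|\le|f|$, each $u_k$
satisfies \eqref{decay} with the same right side.

We first show that $u$ is positive. Let $W_k$ be the function $W$ associated
with $u_k$. By \eqref{decay}, \eqref{poisson} and \eqref{mean}, for each compact
$K\subset\R^N$ the $W_k$ are bounded on $K\times[0,T)$ uniformly in $k$. By
Lemma \ref{lemAB}, $u_k(x,t')\le(T/t)u_k(x,t)$ for $t<t'<T$. Hence for
$x\in K$,
\[
\tau\log\frac{Tu_k(x,t)}t\ge\int_t^T\log u_k(x,t')\,dt'
=W_k(x,t)+\int_t^T\log B(x,t')\,dt'\ge-C_K.
\]
By (b), $u$ is a positive classical solution of the equation. It inherits the
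inequality $u_t\le u/t$. By Fatou's lemma it satisfies \eqref{decay}, and hence
also \eqref{weak}.

Next we check the initial value. Let $0\le\vp\in C_0^\infty(\R^N)$. By
\eqref{weak}, $\log u$ is integrable on $\operatorname{supp}\vp\times(0,T)$.
Passing to the limit in the equation for $u_k$ by dominated convergence gives
\[
\int(u(\cdot,t)-u_0)\vp\,dx=\int_0^t\!\!\int\log u\,\Delta\vp\,dx\,dt'\to0
\qquad\mbox{as }t\to0.
\]
Also $(u(\cdot,t)-u_0)_+\le|u_k(\cdot,t)-u_{0,k}|+C/k$ for every $k$, so
$\int(u(\cdot,t)-u_0)_+\vp\,dx\to0$. Since $|w|=2w_+-w$, it follows that
$u(\cdot,t)\to u_0$ in $L^1_{loc}(\R^N)$. Thus $u$ is the maximal solution.

The proof of Theorem \ref{thm5} used only \eqref{decay}, \eqref{weak} and
$u_t\le u/t$. It therefore applies to $u$, and the theorem follows.
\end{proof}

\end{document}
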